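\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\ph}{\varphi}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ker}{Ker}

\title[Multiple Structures of Depth One]{Multiple Structures of Depth One on Linear Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field. Huneke, Mantero, McCullough and Seceleanu proved that, for $h,e\ge 2$ with $(h,e)\ne(2,2)$, homogeneous ideals of multiplicity $e$ that are primary to a linear prime of height $h$ can have arbitrarily large projective dimension. We give a short, elementary proof. One formula, valid for all $h$ and $e$ and over any field, defines such ideals as kernels of maps to a truncated polynomial ring, and a single monomial shows that the quotient has depth one. The only homological theorem used is the Auslander--Buchsbaum formula.
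\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $R$ a standard graded polynomial ring over $K$. A homogeneous ideal $I\subset R$ that is primary to a prime generated by linear forms defines a multiple structure on a linear subspace of projective space. In codimension two and low degree such structures are well understood. Manolache \cite{Manolache} described the Cohen--Macaulay ones of degree at most $4$, and Engheta's classification in degree $2$ yields the following bound.

\begin{prop}[{Engheta \cite[Prop.~11]{Engheta}}]\label{Pe2}
If $K$ is algebraically closed and $I\subset R$ is a homogeneous unmixed ideal of height $2$ and multiplicity $2$, then $\pd(R/I)\le 3$.
\end{prop}

Similar bounds for other heights and multiplicities would have given a route to Stillman's question, which has since been answered by Ananyan and Hochster \cite{AH}. However, Huneke, Mantero, McCullough and Seceleanu \cite[Theorem~1.2]{HMMS} showed that there are none. Over an algebraically closed field, for all $h,e\ge2$ with $(h,e)\neq(2,2)$ and all $p\ge5$, they found an unmixed homogeneous ideal $I$ of height $h$ and multiplicity $e$ whose radical is a linear prime and which has $\pd(R/I)\ge p$. We prove their theorem in the following sharper form. Their statement follows by taking $n=p$.

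\begin{thm}\label{Tmain}
Let $K$ be any field, let $h,e\ge 2$ be integers with $(h,e)\ne(2,2)$, and let $n\ge1$. In a polynomial ring $R$ over $K$ in $h+n+2$ variables there is a homogeneous ideal $I$ such that
\begin{enumerate}
\item $I$ is primary to a prime generated by $h$ of the variables, and so is unmixed of height $h$;
\item $e(R/I)=e$;
\item $\pd(R/I)=h+n+1$.
\end{enumerate}
\end{thm}

The proof in \cite{HMMS}, the only earlier one that we know, resolves four auxiliary families of ideals with the Buchsbaum--Eisenbud criterion, estimates the projective dimensions of their canonical modules, and reaches the required multiplicities through chains of links. We instead write down $R/I$ directly, as a subring of $S[t]/(t^e)$ for a polynomial ring $S$. This makes (1) and (2) immediate and reduces (3) to a computation with monomials. No resolutions, canonical modules or links are needed.

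Several ingredients come from earlier work. The source of large projective dimension is McCullough's socle computation for a three-generated ideal \cite[Theorem~3.3]{McCullough}. It is also used in \cite{HMMS}, and we reprove the part we need in Lemma~\ref{Lsocle}. For $e=2$ our ring is a square-zero extension of $S$. Such extensions appear in the description of ropes by Nagel, Notari and Spreafico \cite{NNS}, and Ullery \cite{Ullery} used them to produce ideals of large regularity. For general $e$ our schemes are generically curvilinear, like the quasi-primitive structures of B\u{a}nic\u{a} and Forster \cite{BF}. Defining a primary ideal by contraction from its generic point is standard; see \cite{CHS} for a systematic account. Finally, transferring the bad behavior of an ideal to a subring of $S[t]$ is the idea behind the Rees-like algebras of McCullough and Peeva \cite{MP}. What we add is the particular map \eqref{Emap} and the depth computation for it.

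Section~\ref{Sb} fixes notation and proves two short lemmas. Section~\ref{Smr} contains the construction and the proof of Theorem~\ref{Tmain}. Section~\ref{Seq}, which is not needed for the proof, gives equations in the smallest cases.

\section{Background}\label{Sb}

Throughout, $R$ is a standard graded polynomial ring over $K$ with graded maximal ideal $\m$, and depth is taken with respect to $\m$. If $I$ is a homogeneous ideal and $d=\dim(R/I)\ge1$, then the Hilbert--Samuel multiplicity $e(R/I)$ is the integer for which the Hilbert polynomial of $R/I$ has leading term $e(R/I)\,i^{d-1}/(d-1)!$. The Auslander--Buchsbaum formula (see \cite[\S19.3]{Eisenbud}) states that
\[\pd(M)+\depth(M)=\dim(R)\]
for every nonzero finitely generated graded $R$-module $M$. We use it through the following standard criterion for depth one.

\begin{lem}\label{Ldepth}
Let $B$ be an $R$-algebra and let $A=R/I$ be the image of $R$ in $B$, where $I$ is a proper homogeneous ideal. Let $a\in R$ be a linear form that is a nonzerodivisor on $B$. Suppose that there are an element $\sigma\in B\setminus A$ and an ideal $Q\subset R$, containing $a$ and a power of every variable, such that $Q\sigma\subseteq A$. Then $\pd(R/I)=\dim(R)-1$.
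\end{lem}

\begin{proof}
The element $a\sigma$ lies in $A$. It does not lie in $aA$, because $a$ is a nonzerodivisor on $B$ and $\sigma\notin A$. On the other hand, $Q\cdot a\sigma\subseteq aA$. So $A/aA$ has a nonzero element killed by a power of $\m$, and $\depth(A/aA)=0$. As $a$ is a nonzerodivisor on $A$, we get $\depth(A)=1$. Now apply the Auslander--Buchsbaum formula.
\end{proof}

Fix $n\ge1$ and let $S=K[a,b,c_1,\ldots,c_n]$. For $k\ge1$ put
\[w_k=\sum_{i=1}^n a^{n-i}b^{i-1}c_i^{\,k}\qquad\text{and}\qquad s=a^{n-1}b^{n-1}.\]
Thus $w_1$ has degree $n$ and $w_n$ has degree $2n-1$. The next lemma is McCullough's computation, with $c_i^k$ in place of $c_i$.

\begin{lem}\label{Lsocle}
We have $(a,b,c_1^k,\ldots,c_n^k)\,s\subseteq(a^n,b^n,w_k)$.
\end{lem}

\begin{proof}
Clearly $as,bs\in(a^n,b^n)$. For $1\le i\le n$,
\[a^{i-1}b^{n-i}\,w_k=\sum_{j=1}^n a^{n-1+i-j}\,b^{n-1+j-i}\,c_j^k.\]
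The terms with $j<i$ are divisible by $a^n$, those with $j>i$ are divisible by $b^n$, and the remaining term is $c_i^ks$.
\end{proof}

\section{Main Results}\label{Smr}

\subsection{The method of proof}

We truncate a parametrized curve over $S$ at order $e$. The curve is chosen so that its coordinate ring contains $a^n\tau$, $b^n\tau$ and $w_k\tau$, for a suitable multiple $\tau$ of $t^{e-1}$, but does not contain $s\tau$. The two lemmas then apply with $\sigma=s\tau$. Two tangent directions supply $a^n$ and $b^n$. The third form $w_k$ comes from a third direction if $h\ge3$, and from a second-order term if $e\ge3$.

\subsection{The construction}

Let $h,e\ge2$, and set
\[R=S[x_1,\ldots,x_h],\qquad \p=(x_1,\ldots,x_h),\qquad B=S[t]/(t^e).\]
Define an $S$-algebra homomorphism $\ph\colon R\to B$ by
\begin{equation}\label{Emap}
\ph(x_1)=a^nt,\qquad \ph(x_2)=b^nt+w_nt^2,\qquad \ph(x_j)=w_1t\quad(3\le j\le h).
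\end{equation}
Let $I=\Ker(\ph)$, and let $A=\ph(R)\cong R/I$. Note that $S\subseteq A$.

\begin{prop}\label{Pprimary}
The ideal $I$ is homogeneous and $\p$-primary, and $e(R/I)=e$.
\end{prop}

\begin{proof}
Grade $B$ by giving $t$ degree $1-n$. Then each $\ph(x_j)$ is homogeneous of degree $1$, so $\ph$ preserves degrees and $I$ is homogeneous.

Since $S$ is a domain, every element of $B$ outside the nilpotent ideal $tB$ is a nonzerodivisor. So the zero ideal of $B$ is $tB$-primary, and its preimage $I$ is primary to $\ph^{-1}(tB)=\p$.

For $0\le j\le e-1$ we have $a^{n(e-1)}t^j=a^{n(e-1-j)}\ph(x_1^j)\in A$. Hence
\[a^{n(e-1)}B\subseteq A\subseteq B.\]
The outer terms are graded free $S$-modules of rank $e$, so their Hilbert polynomials both have leading term $e\,i^{n+1}/(n+1)!$. The same is then true of $A$, which gives $e(R/I)=e$.
\end{proof}

Now put $\tau=a^{n(e-2)}t^{e-1}\in B$.

\begin{prop}\label{Ptau}
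Suppose that $(h,e)\ne(2,2)$. Then
\begin{enumerate}
\item $(a^n,b^n,w_k)\,\tau\subseteq A$ for $k=1$ or for $k=n$;
\item $s\tau\notin A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Using $t^e=0$ and $\ph(a^nx_2-b^nx_1)=a^nw_nt^2$, we find
\begin{align*}
a^n\tau&=\ph(x_1^{e-1}),\\
b^n\tau&=\ph(x_1^{e-2}x_2),\\
w_1\tau&=\ph(x_1^{e-2}x_3)&&\text{if } h\ge3,\\
w_n\tau&=\ph\bigl(x_1^{e-3}(a^nx_2-b^nx_1)\bigr)&&\text{if } e\ge3.
\end{align*}
By hypothesis, at least one of the last two lines applies.

(2) Modulo $(b^n,c_1,\ldots,c_n)B$ we have $\ph(x_j)\equiv0$ for all $j\ge2$. So every element of $A$ is congruent to a polynomial in $a^nt$ with coefficients in $S$. Its coefficient of $t^{e-1}$ therefore lies in the monomial ideal
\[(a^{n(e-1)},\,b^n,\,c_1,\ldots,c_n)\subset S.\]
The coefficient of $t^{e-1}$ in $s\tau$ is $a^{n(e-1)-1}b^{n-1}$, which is not in this ideal.
\end{proof}

\subsection{Proof of the Main Theorem}

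\begin{proof}[Proof of Theorem~\ref{Tmain}]
Take $R$ and $I$ as above. Statements (1) and (2) are Proposition~\ref{Pprimary}. For (3), choose $k$ as in Proposition~\ref{Ptau}(1) and set
\[\sigma=s\tau,\qquad Q=(a,b,c_1^k,\ldots,c_n^k)+\p\subset R.\]
We have $\p\sigma=0$, since $\ph(\p)\subseteq tB$ and $t\tau=0$. Together with Lemma~\ref{Lsocle} and Proposition~\ref{Ptau}(1), this gives $Q\sigma\subseteq A$. By Proposition~\ref{Ptau}(2), $\sigma\notin A$. Finally, $a$ is a nonzerodivisor on the free $S$-module $B$. Lemma~\ref{Ldepth} now yields $\pd(R/I)=\dim(R)-1=h+n+1$.
\end{proof}

\section{Examples and Questions}\label{Seq}

The proof does not require generators for $I$, but they are easy to describe when $e$ is small. We write $x,y,z$ for $x_1,x_2,x_3$.

\begin{eg}
Let $e=2$. If $h=3$, then $A=S\oplus(a^n,b^n,w_1)t$ and
\[I=(x,y,z)^2+\bigl(q_1x+q_2y+q_3z\;:\;q_i\in S,\ q_1a^n+q_2b^n+q_3w_1=0\bigr),\]
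with $\pd(R/I)=n+4$. In the excluded case $h=2$, the third form disappears. The map \eqref{Emap} then has kernel $(x,y)^2+(a^ny-b^nx)$, which is one of the ideals in Engheta's classification.
\end{eg}

\begin{eg}
Let $h=2$ and $e=3$, and put $F=a^ny-b^nx$. Since $a^n,b^n$ is a regular sequence, every element of $I$ is congruent modulo $(x,y)^3$ to one of the form $q_0F+q_1x^2+q_2xy+q_3y^2$ with $q_i\in S$. Such an element lies in $I$ exactly when
\[q_0\,a^nw_n+q_1\,a^{2n}+q_2\,a^nb^n+q_3\,b^{2n}=0.\]
For $n=1$, writing $c=c_1$, these are the syzygies of the monomials $ac,a^2,ab,b^2$. We obtain
\[I=(x,y)^3+(xF,\;yF,\;aF-cx^2,\;bF-cxy)\subset K[a,b,c,x,y].\]
This ideal is $(x,y)$-primary of multiplicity $3$, and $\pd(R/I)=4$.
\end{eg}

An unmixed homogeneous ideal of height less than $\dim(R)$ has $\depth(R/I)\ge1$. So the ideals of Theorem~\ref{Tmain} reach their projective dimension in the fewest possible variables. Having depth $1$ and dimension $n+2\ge3$, the rings $R/I$ all fail Serre's condition $(S_2)$. In particular, our argument does not address the following question from \cite[Section~5]{HMMS}.

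\begin{qst}
For fixed height and multiplicity, can the homogeneous primary ideals $I$ with $R/I$ satisfying $(S_2)$ be sorted into finitely many types?
\end{qst}

\end{document}
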